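\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\problem}[1]{\ensuremath{\textup{\textsc{#1}}}\xspace}
\newcommand{\Collision}{\problem{Collision}}
\newcommand{\NestedCollision}{\problem{NestedCollision}}
\newcommand{\class}[1]{\ensuremath{\mathsf{#1}}\xspace}
\newcommand{\TFNP}{\class{TFNP}}
\newcommand{\PWPP}{\class{PWPP}}
\newcommand{\PPP}{\class{PPP}}
\newcommand{\B}{\{0,1\}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\zero}{\mathbf{0}}

\title{A Short Proof That Black-Box PWPP Is Not Turing-Closed}
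\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hub\'a\v{c}ek (2026) that the class \PWPP is not closed under adaptive Turing reductions in the black-box setting.
The separating problem, \NestedCollision, asks for a collision in one function and then for a collision in a second function selected by the first answer.
We show that a decision-tree reduction from this problem to \Collision contains a collision-finding algorithm, either in its forward part or in its backward part.
The birthday bound rules out both, and it is the only lemma in the proof.
\end{abstract}

\noindent\textbf{Keywords:} TFNP, PWPP, Turing reduction, decision trees, birthday bound

\section{Introduction}

The class \TFNP \citep{MP91} consists of the search problems whose solutions always exist and are easy to check.
Its best-known subclasses are defined by many-one reductions to a complete problem, so one may ask whether they grow when several calls to that problem are allowed.
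For \class{PLS}, \class{PPA} and \class{PPAD}, they do not \citep{BJ12}.
For the pigeonhole class \PPP, even non-adaptive calls add power in the black-box setting \citep{FGPR24}.

\paragraph{The case of \PWPP.}
The complete problem for \PWPP is \Collision, the task of finding two inputs with the same image under a shrinking function.
\citet{Jer16} showed that non-adaptive calls to \Collision can be merged into a single call.
\citet{Hub26} showed that adaptive calls cannot be merged in a black-box way: the problem \NestedCollision is solved by two successive calls, yet has no shallow decision-tree reduction to \Collision.

\paragraph{Our result.}
We reprove this theorem in full, for the same problem and the same notion of reduction, by a simpler argument.
An instance of \NestedCollision is a function $f$ together with a family of functions $g_{x,y}$, and only those $g_{x,y}$ for which $(x,y)$ is a collision of $f$ can take part in a solution.
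We first set every $g_{x,y}$ to zero.
Because collisions of a random $f$ are hard to find, the reduction has a witness whose validity does not depend on the $g_{x,y}$ that matter.
We then overwrite all of those with a single arbitrary function $h$.
The witness survives, so the reduction must find a collision in $h$ unaided, which is just as hard.

\subsection{Related Work}

\paragraph{The original proof.}
The only earlier proof we know of is that of \citet{Hub26}, who credits the definition of \NestedCollision and the probabilistic part of the argument to work with the Bolzano system (see also \citealp{Bolzano26}).
It has five lemmas.
The first puts the reduction in a normal form.
Two more find a witness whose evaluation reveals no collision of $f$.
The fourth shows that the partial assignment read during this evaluation contains no solution.
The fifth and longest is an adversary argument that extends any small assignment of this kind, on both $f$ and $g$, so as to make the reduction err.

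We keep two ideas from that proof: selecting the witness by the birthday bound, averaging and the pigeonhole principle, and accounting for a query to $g_{x,y}$ by querying $f(x)$ and $f(y)$.
What is new is the choice of instances.
We fix all of $f$, let the reduction know it, and vary only $h$.
This removes the normal form, the partial assignments and the adversary argument with its case analysis.
In their place is a second use of the birthday bound.

\paragraph{Black-box separations.}
The study of black-box reductions among total search problems goes back to \citet{BCEIP98}.
Changing an oracle where a computation has not looked is a standard device \citep{BGS75}.
The principle that a suitably chosen collision avoids rarely queried oracle entries also underlies the separation of collision resistance from one-way permutations by \citet{Sim98}.
Our proof invokes no result from these papers.

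\section{Preliminaries}

For $n\ge1$, let $\F_n$ be the set of all functions $\B^n\to\B^{n-1}$.
A \emph{collision} of a function $\varphi$ is an ordered pair $(a,b)$ with $a\ne b$ and $\varphi(a)=\varphi(b)$.
Every member of $\F_n$ has one.

We work in the black-box model throughout.
Functions are given as tables, an algorithm is a decision tree, and one query returns one table entry.
A tree is efficient if its depth is polynomial in $n$.

\begin{definition}[\Collision and \PWPP]
In $\Collision_n$, one is given $C\in\F_n$ and must output a collision of $C$.
Black-box \PWPP consists of the total search problems that have efficient many-one decision-tree reductions to \Collision.
\end{definition}

The reductions in question are spelled out in Definition~\ref{def:formulation}.

\section{Nested Collision-Finding}

\begin{definition}[\NestedCollision; \citealp{Hub26}]
The problem $\NestedCollision_n$ is the following.
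\begin{description}
\item[Instance:] Functions $f\in\F_n$ and $g\colon\B^n\times\B^n\times\B^n\to\B^{n-1}$. We write $g_{x,y}$ for $g(x,y,\cdot)\in\F_n$.
\item[Solution:] Strings $(x,y,u,v)$ such that $(x,y)$ is a collision of $f$ and $(u,v)$ is a collision of $g_{x,y}$.
\end{description}
\end{definition}

A solution can be checked with four queries.
One can be found by asking for a collision $(x,y)$ of $f$ and then for a collision of $g_{x,y}$.

\begin{observation}\label{obs:upper}
\NestedCollision is total, and two adaptive calls to \Collision solve it.
\end{observation}

\section{One Call Does Not Suffice in the Decision-Tree Model}

We use the same notion of many-one reduction as \citet{Hub26}.

\begin{definition}[formulation]\label{def:formulation}
A \emph{depth-$d$ $\Collision_m$-formulation} of $\NestedCollision_n$ is a collection of decision trees of depth at most $d$, each querying the instance $(f,g)$, as follows.
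\begin{description}
\item[Forward part:] One tree $T_w$ for each $w\in\B^m$. Its output lies in $\B^{m-1}$ and is denoted $C^{f,g}(w)$.
\item[Backward part:] One tree $D_{w_1,w_2}$ for each pair of distinct $w_1,w_2\in\B^m$. Its output is a quadruple of $n$-bit strings.
\item[Correctness:] Whenever $(w_1,w_2)$ is a collision of $C^{f,g}$, the output of $D_{w_1,w_2}$ on $(f,g)$ is a solution of $(f,g)$.
\end{description}
\end{definition}

\begin{theorem}\label{thm:main}
Let $n,m\ge1$ and $d\ge0$ be integers with $(2d+2)^2<2^{n-1}$.
Then there is no depth-$d$ $\Collision_m$-formulation of $\NestedCollision_n$.
In particular, if $d=d(n)$ and $m=m(n)$ are polynomially bounded, there is none once $n$ is large enough.
\end{theorem}

The second sentence is the main theorem of \citet{Hub26}.
The explicit bound can also be read off the original proof, up to a constant factor.

\paragraph{Roadmap.}
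We apply the following standard lemma twice: to the forward trees as algorithms querying $f$, and to one backward tree as an algorithm querying $h$.
Say that a tree \emph{finds a collision} of $\varphi$ if, when run on $\varphi$, it queries both members of some collision.

\begin{lemma}[birthday bound]\label{lem:birthday}
A decision tree of depth at most $q$ finds a collision of a uniformly random $\varphi\in\F_n$ with probability at most $q^2/2^n$.
\end{lemma}

\begin{proof}
We may assume that no query is repeated.
Given the earlier answers, the $i$th answer is uniform in $\B^{n-1}$, so it equals one of them with probability at most $(i-1)/2^{n-1}$.
The sum over $i\le q$ is at most $q^2/2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a formulation exists.
By Lemma~\ref{lem:birthday} and the bound on $d$, every tree of depth at most $2d+2$ finds a collision of a uniformly random member of $\F_n$ with probability less than $1/2$.

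\medskip\noindent\emph{Step 1: the forward trees.}
Let $\zero$ denote the function $g$ that is identically $0^{n-1}$.
Say that $w\in\B^m$ \emph{hits} $f$ if $T_w$, run on $(f,\zero)$, queries an entry $g(x,y,u)$ such that $(x,y)$ is a collision of $f$.

Simulate $T_w$ on $(f,\zero)$, and whenever it asks for $g(x,y,u)$, query $f(x)$ and $f(y)$ and answer $0^{n-1}$.
This is a tree of depth at most $2d$ that queries only $f$, and it finds a collision whenever $w$ hits $f$.
So each $w$ hits fewer than half of all $f$, and by averaging, some $f$ is hit by fewer than half of all $w$.
Fix this $f$.
More than $2^{m-1}$ strings $w$ do not hit it, so two of them form a collision $(w_1,w_2)$ of $C^{f,\zero}$.

\medskip\noindent\emph{Step 2: the backward tree.}
For any $h\in\F_n$, define
\[
g^h(x,y,u)=
\begin{cases}
h(u) & \text{if $(x,y)$ is a collision of $f$,}\\
0^{n-1} & \text{otherwise.}
\end{cases}
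\]
Since neither $w_1$ nor $w_2$ hits $f$, the runs of $T_{w_1}$ and $T_{w_2}$ on $(f,\zero)$ read no entry at which $g^h$ differs from $\zero$.
Hence $(w_1,w_2)$ is also a collision of $C^{f,g^h}$, and $D_{w_1,w_2}$ outputs a solution $(x,y,u,v)$ of $(f,g^h)$.
In that solution $(x,y)$ is a collision of $f$, so $g^h_{x,y}=h$ and $(u,v)$ is a collision of $h$.

Now $f$, $w_1$ and $w_2$ were chosen before $h$, and each entry of $(f,g^h)$ is either a known constant or one entry of $h$.
Simulating $D_{w_1,w_2}$ and then querying $h(u)$ and $h(v)$ therefore gives a single tree of depth at most $d+2$ that finds a collision of every $h\in\F_n$.
This is a contradiction.
\end{proof}

\paragraph{Non-adaptive calls.}
\citet{Hub26} passes from one call to many non-adaptive calls using the closure theorem of \citet{Jer16}.
The proof above covers them directly.
A depth-$d$ reduction with $k\ge1$ non-adaptive calls has $k$ forward parts, computing functions $C_i^{f,g}\in\F_{m_i}$.
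It has one backward tree for each $k$-tuple of pairs, and that tree must output a solution whenever, for every $i$, the $i$th pair is a collision of $C_i^{f,g}$.
Suppose that $k(2d+2)^2<2^{n-1}$, and let $p_i(f)$ be the fraction of inputs of the $i$th forward part that hit $f$.
By the simulation in Step~1, the average of $p_1(f)+\dots+p_k(f)$ over $f$ is at most $k(2d)^2/2^n<1/2$.
Fix an $f$ for which this sum is below $1/2$.
Then every $C_i^{f,\zero}$ has a collision between two inputs that do not hit $f$, and Step~2 applies unchanged to the backward tree of these $k$ collisions.
So no such reduction exists.

Combining this with Observation~\ref{obs:upper} gives the separation.

\begin{corollary}[\citealp{Hub26}]
In the black-box setting, \NestedCollision is solved by two adaptive calls to \Collision, but by no efficient reduction making polynomially many non-adaptive calls.
Consequently, black-box \PWPP is not Turing-closed.
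\end{corollary}

\section*{Declaration on the use of generative AI}

This note, including its proof, was written by an AI language model.

\end{document}
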